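\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Malg}{M_{\mathrm{alg}}}
\newcommand{\Mopt}{M_{\mathrm{opt}}}
\newcommand{\weight}{\mathrm{weight}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\opt}{\text{\textsc{opt}}}
\newcommand{\symdif}{\mathbin{\Delta}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Simple Stable 2-Approximation for\\
Minimum-Weight Perfect Matching on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a set of $2n$ points in $\Reals^1$ that changes through insertions and
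deletions of pairs of points. De~Berg, Schmidt-Kraepelin, and \c{S}tef (ESA 2026)
proved that a $2$-approximation of the minimum-weight perfect matching on $P$ can be
maintained with $O(\sqrt{n})$ edge changes and in $O(\sqrt{n})$ time per update.
We give a short, self-contained proof of this theorem. Our algorithm keeps a
partial matching that misses only $O(\sqrt{n})$ points, and after each update it
pairs up those points afresh from left to right. Like the original algorithm,
it is deterministic and its bounds hold in the worst case.
\end{abstract}

\section{Introduction}

\paragraph{Background.}
A minimum-weight perfect matching of points on a line is easy to find: pair the
first point with the second, the third with the fourth, and so on. This solution
is fragile, however. Adding one point at each end of the set shifts the parity of all other
points, so that none of the old edges is used in the new optimum. It is therefore natural to ask
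how close to optimal a matching can be kept when only a few edges may be replaced
after each update.

Questions of this kind are studied under the names \emph{stability} and
\emph{bounded recourse}. For bipartite matching on the line with arriving clients, Gupta,
Krishnaswamy, and Sandeep~\cite{GKS} and Megow and N\"olke~\cite{MN} obtain a
constant approximation ratio with logarithmic recourse. Goranci et al.~\cite{Goranci} give a randomized,
fully dynamic algorithm for the bipartite Euclidean problem.
For the non-bipartite problem, Matuschke, Schmidt-Kraepelin, and
Verschae~\cite{MSV} analyze a model with two stages, and Bhore, Filtser, and
T\'oth~\cite{BFT} consider long sequences of arrivals.

The work closest to ours is by De~Berg, Schmidt-Kraepelin, and \c{S}tef~\cite{BSS}.
Their main theorem provides an $O(\sqrt{n})$-stable $2$-approximation algorithm
for a fully dynamic point set in $\Reals^1$. They complement it with two lower bounds:
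no ratio below~$2$ is possible with stability $o(n)$, and no bounded ratio is possible
with stability $o(\log n)$. Their algorithm cuts the point set into
blocks, which come in three types and are joined by connector edges. A block switches between
two matchings whenever its parity changes. These matchings are found by sliding a window,
whose length is given by a piecewise rational function, around the block;
the window is then rounded to input points and analyzed in four parity cases.
Block sizes are controlled by splits and merges, subject to three invariants.

\paragraph{Our results.}
We give a simpler proof of the main theorem of~\cite{BSS}, including its bound on the
running time; see Theorem~\ref{thm:main}. (We do not revisit the lower bounds.)
The proof consists of three short lemmas.
\begin{itemize}
\item Each block stores a single partial matching, its \emph{core}, and all remaining
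      points are matched in sorted order. The weight of the result is given by an exact
      formula (Lemma~\ref{lem:approx}). No connectors, block types, or parity
      information are needed.
\item A suitable core is obtained by rotating the sequence of edges in the block
      and taking a greedy prefix (Lemma~\ref{lem:core}). The argument is discrete, and the ratio~$2$
      comes from the inequality $(\beta-\rho)^2\geq 0$.
\item Block boundaries are repositioned according to a fixed schedule
      (Lemma~\ref{lem:blocks}), which replaces the rules for splitting and merging.
\end{itemize}

Several ideas come from earlier work. From~\cite{BSS} we take the use of
$O(\sqrt{n})$ blocks that are prepared for both parities, and the idea of selecting a
cyclic interval in each block; Lemma~\ref{lem:core} is a discrete counterpart of their
choice of splitters. Keeping a partial matching and rematching the exposed points
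is the strategy behind the two-stage $3$-approximation of Matuschke et al.~\cite{MSV},
and Goranci et al.~\cite{Goranci} likewise pass unmatched points on to a coarser level.
The rotation is the classical cycle lemma~\cite{DM,Spitzer}, whose one-line proof we include.
Blocks whose size grows linearly with their index appear in the work of
Munro and Suwanda~\cite{MS}, and round-robin rebuilding is a standard way to obtain worst-case bounds.

\paragraph{Notation and terminology.}
The set $P\subset\Reals^1$ is initially empty, and each update inserts two points or deletes two
points. Let $P(t)$ be the set after $t$ updates, and let $\Malg(t)$ be the
perfect matching that the algorithm holds at that time. As in~\cite{BSS}, the algorithm is
\emph{$f(n)$-stable} if $|\Malg(t-1)\symdif\Malg(t)|\leq f(n)$ for all $t\geq 1$, where
$2n:=\max(|P(t-1)|,|P(t)|)$. It is a \emph{$2$-approximation algorithm} if $\Malg(t)$ always weighs
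at most twice as much as an optimal perfect matching on~$P(t)$.
Running times refer to the real RAM.

Write $p_1<p_2<\cdots$ for the points of the current set~$P$. We regard an edge $e$ as a segment
of length~$|e|$, and $\weight(F)$ denotes the total length of a set $F$ of edges.
The edges $p_ip_{i+1}$ are called \emph{elementary}.
Define $\Mopt(P):=\{p_1p_2,\,p_3p_4,\ldots\}$ and $\opt(P):=\weight(\Mopt(P))$.
For odd $i$, the points $p_1,\ldots,p_i$ cannot all be matched among themselves,
so every perfect matching has an edge that covers $p_ip_{i+1}$. This gives the following well-known fact.

\begin{observation}\label{obs:opt}
The matching $\Mopt(P)$ is a minimum-weight perfect matching on~$P$.
\end{observation}

\section{A simple $O(\sqrt{n})$-stable $2$-approximation algorithm}

We first describe the matching that the algorithm maintains and bound its weight.
We then show how to compute the core of a block, and finally how to process an update.

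\subsection{The structure}

\paragraph{Blocks and cores.}
A \emph{block} is a (possibly empty) set $B$ of consecutive points of~$P$. Color the
elementary edges between points of $B$ alternately red and blue, starting with red.
For a set $F$ of these edges, let $r(F)$ and $b(F)$ be the total length of the red edges
and of the blue edges in~$F$, respectively. Inside $B$, the matching $\Mopt(P)$
consists either of all red edges or of all blue edges, depending on the number of
points to the left of~$B$. The following definition prepares for both possibilities.

\begin{definition}\label{def:core}
Let $B$ be a block whose red edges have total length $\rho$ and whose blue edges have
total length~$\beta$. A \emph{good core} of $B$ is a set $S$ of red and blue edges of $B$ such that
\begin{enumerate}
\item[(i)] $S$ is a partial matching that leaves at most four points of $B$ unmatched, and
\item[(ii)] $b(S)\leq \rho/2$ and $r(S)\leq \beta/2$.
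\end{enumerate}
\end{definition}

These conditions depend only on~$B$. A good core therefore stays good as long as its block
is unchanged, whatever happens elsewhere.

\paragraph{The matching.}
The algorithm keeps a partition of $P$ into blocks $B_1,B_2,\ldots$ and a good core
$S_j$ of each block~$B_j$. Let $S:=\bigcup_j S_j$, and let $U$ be the set of points not matched by~$S$.
Since $|P|$ is even, so is $|U|$. The algorithm outputs the perfect matching
\[
\Malg := S\cup \Mopt(U).
\]

\begin{lemma}\label{lem:approx}
We have $\weight(\Malg)=\opt(P)+2\cdot\weight(S\setminus\Mopt(P))\leq 2\cdot\opt(P)$.
\end{lemma}
\begin{proof}
Consider an elementary edge $e=p_ip_{i+1}$ of~$P$. The matching $\Mopt(U)$ covers $e$ once if an odd number
of the points $p_1,\ldots,p_i$ lie in~$U$, and otherwise it does not cover~$e$.
Now $i$ is odd iff $e\in\Mopt(P)$, and $S$ matches an odd number of the points $p_1,\ldots,p_i$ iff
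$e\in S$. Hence $\Mopt(U)$ covers exactly the elementary edges in $S\symdif\Mopt(P)$, each of them once, and
\[
\weight(\Malg)=\weight(S)+\weight(S\symdif\Mopt(P))
=\opt(P)+2\cdot\weight(S\setminus\Mopt(P)).
\]
Inside a block $B_j$, the matching $\Mopt(P)$ consists of the edges of one color, and
$S_j\setminus\Mopt(P)$ consists of the core edges of the other color. By
Definition~\ref{def:core}(ii), the latter weigh at most half as much as the former.
Summing over the blocks gives $\weight(S\setminus\Mopt(P))\leq\opt(P)/2$.
\end{proof}

\subsection{Finding a good core}

We take the blue edges inside a cyclic interval and the red edges outside it.
The interval is as long as condition~(ii) allows for the blue edges, and its starting point is
chosen so that it contains at least its proportional share of the red length.

\begin{lemma}\label{lem:core}
Every block $B$ has a good core, and one can be computed in $O(|B|)$ time
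from the sorted list of its points.
\end{lemma}
\begin{proof}
If $\beta\leq\rho/2$, then the set of all blue edges is a good core. So assume that $\beta>\rho/2$,
in which case $\rho$ and $\beta$ are both positive.

Give each red edge $e$ the value $|e|/\rho$ and each blue edge $e$ the value $-|e|/\beta$.
These values sum to zero. List the edges from left to right, take a prefix of minimum total
value, and move it to the end of the list. The value of any prefix $F$ of the rotated list equals
the value of a prefix of the original list minus this minimum. It is thus non-negative, which means that
\begin{equation}\label{eq:prefix}
r(F)/\rho\ \geq\ b(F)/\beta .
\end{equation}
In particular, the rotated list starts with a red edge. Let $I$ be its longest prefix
with $b(I)\leq\rho/2$. Since $\beta>\rho/2$, this prefix is followed by a blue edge $e^*$ with
$b(I\cup\{e^*\})>\rho/2$. Define
\[
S:=\{\text{blue edges in } I\}\cup\{\text{red edges not in } I\}.
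\]
This set can clearly be computed in linear time.

To verify (i), note that every point of $B$ other than the first and the last is incident to one red and
one blue edge. If both or neither of them lie in~$I$, then exactly one of them lies in~$S$.
There are at most two points where this fails: one at the start of~$I$, and one between $I$ and~$e^*$.
As $I$ starts with a red edge and $e^*$ is blue, at such a point the red edge lies in $I$ and the blue edge
does not, so neither lies in~$S$. Thus $S$ is a partial matching that misses at most four points.

To verify (ii), note that $b(S)=b(I)\leq\rho/2$. Applying~\eqref{eq:prefix} to $I\cup\{e^*\}$ gives
$r(I)\geq\rho^2/(2\beta)$, and so
\[
r(S)=\rho-r(I)\leq\rho-\frac{\rho^2}{2\beta}
=\frac{\beta}{2}-\frac{(\beta-\rho)^2}{2\beta}\leq\frac{\beta}{2}. \qedhere
\]
\end{proof}

\subsection{Maintaining the structure}

\paragraph{Dividers.}
The blocks are defined by \emph{dividers} $d_1,d_2,\ldots\in\Reals\cup\{\infty\}$, all of which
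are initially~$\infty$. With $d_0:=-\infty$, we set $B_j:=P\cap(d_{j-1},d_j]$.
To \emph{reset} $d_j$ means to move it to the point $p_{3j^2}$ if $|P|\geq 3j^2$, and to $\infty$ otherwise.
Between resets a divider stays where it is, even if the point at that position is deleted.

\paragraph{The update algorithm.}
The $t$-th update is processed as follows.
\begin{enumerate}
\item Insert the two points into their blocks, or delete them from their blocks.
\item For each $k\in\{1,2,4,8,\ldots\}$, reset the divider $d_j$ with $j=k+(t\bmod k)$.
\item Use Lemma~\ref{lem:core} to compute a new core for the blocks affected by Step~1,
      and for the blocks $B_j$ and $B_{j+1}$ whenever $d_j$ moved in Step~2.
\item Recompute $\Mopt(U)$ from scratch.
\end{enumerate}
In other words, the dividers within each of the groups $\{d_1\},\{d_2,d_3\},\{d_4,\ldots,d_7\},\ldots$
take turns being reset. The next lemma shows that the blocks always partition~$P$. It also shows
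that a reset with $j>\sqrt{|P|}$ leaves $d_j$ at~$\infty$, so that such resets can be skipped.

\paragraph{Correctness proof.}
Define $\rank(x)$ to be the number of points $p\in P$ with $p\leq x$.

\begin{lemma}\label{lem:blocks}
At every moment, including during an update, the following holds for all $j\geq 1$:
\textup{(i)}~$d_{j-1}\leq d_j$;\quad
\textup{(ii)}~$d_j=\infty$ if $j>\sqrt{|P|}$;\quad
\textup{(iii)}~$|B_j|\leq 10j$.
\end{lemma}
\begin{proof}
Initially, and directly after each reset of $d_j$, we have $\rank(d_j)\leq 3j^2$, with equality if
$d_j<\infty$. Let $k$ be the power of two with $k\leq j<2k$. Then $d_j$ is reset in
every $k$-th update, so at most $2k\leq 2j$ points are inserted or deleted before its next reset.
Consequently, we always have
\[
\rank(d_j)\leq 3j^2+2j,
\qquad\text{and}\qquad
\rank(d_j)\geq 3j^2-2j \ \text{ if } d_j<\infty .
\]
Both bounds are also valid for $j=0$. Parts (i) and (ii) are trivial if $d_j=\infty$. Otherwise they follow from
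\[
\rank(d_{j-1})\leq 3j^2-4j+1<3j^2-2j\leq\rank(d_j)
\qquad\text{and}\qquad
j^2\leq 3j^2-2j\leq |P|.
\]
For (iii), the block $B_j$ is empty if $d_{j-1}=\infty$, and otherwise
\[
|B_j|=\rank(d_j)-\rank(d_{j-1})\leq (3j^2+2j)-\bigl(3(j-1)^2-2(j-1)\bigr)=10j-5. \qedhere
\]
\end{proof}

We now obtain the theorem of De~Berg, Schmidt-Kraepelin, and \c{S}tef~\cite{BSS}.

\begin{theorem}\label{thm:main}
Under insertions and deletions of pairs of points in $\Reals^1$, a $2$-approximation of the minimum-weight
perfect matching can be maintained by a deterministic $O(\sqrt{n})$-stable algorithm
whose worst-case update time is $O(\sqrt{n})$.
\end{theorem}
\begin{proof}
Step~3 gives a new good core to every block that has changed, so the approximation ratio follows from
Lemma~\ref{lem:approx} and Observation~\ref{obs:opt}.

\smallskip\noindent\emph{Stability.}
Throughout the update we have $|P|\leq 2n$. By Lemma~\ref{lem:blocks}, only blocks $B_j$ with
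$j\leq\sqrt{2n}+1$ can be non-empty, and each of them has $O(\sqrt{n})$ points.
In particular, $|U|=O(\sqrt{n})$ both before and after the update. Step~1 affects at most two blocks.
Step~2 has an effect only for $k\leq\sqrt{2n}$, and the reset for a given $k$ affects two blocks of size~$O(k)$.
These powers of two sum to less than $2\sqrt{2n}$. The blocks handled in Step~3 therefore contain
$O(\sqrt{n})$ points in total, both before and after the update. Every edge that enters or leaves
$\Malg$ belongs to the old or new core of one of these blocks, or to the old or new matching on~$U$.
There are $O(\sqrt{n})$ such edges.

\smallskip\noindent\emph{Running time.}
We store the finite dividers and the blocks they bound in a linked list. With each block we keep its sorted list of points,
its size, its core, and its at most four unmatched points. Step~1 scans the dividers and at most two blocks.
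By Lemma~\ref{lem:blocks}(i), a reset leaves $d_j$ between $d_{j-1}$ and $d_{j+1}$, so it only redistributes the points
of $B_j\cup B_{j+1}$. Adding up the sizes of $B_1,\ldots,B_{j-1}$ tells us where to cut this set.
The reset thus takes $O(j)=O(k)$ time, and Step~2 takes $O(\sqrt{n})$ time in total.
Step~3 is linear in the total size of the blocks it handles, and Step~4 reads off $U$ in sorted
order in one pass over the list of blocks. Hence each step takes $O(\sqrt{n})$ time.
\end{proof}

\noindent\emph{Remark.}
An update that inserts one point and deletes another is handled by the same algorithm, with the same analysis.

\section{Concluding remarks}

We have shown that an $O(\sqrt{n})$-stable $2$-approximation needs only one partial matching per block,
together with an optimal matching of the leftover points. The ratio~$2$ cannot be improved with sublinear
stability~\cite{BSS}. Our proof does not settle the two conjectures of~\cite{BSS}, namely that ratio~$2$ requires stability
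$\Omega(\sqrt{n})$, and that ratio $2\alpha-1$ can be achieved with stability $O(n^{1/\alpha})$ for every
fixed integer $\alpha>1$. Since the leftover points form a smaller instance of the same problem, matching them
recursively seems a natural approach to the second conjecture.

\end{document}
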